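\documentclass[aps,twocolumn,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Fo}{F_{\rm out}}
\newcommand{\Fi}{F_{\rm in}}

\begin{document}
\title{Scalar field collapse and the Weyl curvature of naked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collapse of a scalar field with an arbitrary potential, together with a dissipative fluid, is studied under the null energy condition alone. In spherical symmetry, the total focusing of radial light near a visible singularity is shown to equal a weighted integral of the Weyl scalar, up to a bounded term. If the positive part of the Weyl scalar is integrable, a visible singularity is weak: its blue-shift is finite and the metric extends continuously to it from its past. A self-similar naked singularity requires this integral to diverge at least logarithmically. Self-similar, conformally flat collapse with a regular centre therefore never produces one. For conformally flat metrics, the weakness of visible singularities is also proved without any symmetry. Examples show that the energy condition is needed and that weak singularities do occur.
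\end{abstract}
\maketitle

\section{Introduction}
Whether gravitational collapse can leave a visible singularity is the question behind cosmic censorship \cite{penrose}. Self-similar scalar fields supply some of the best understood examples. Christodoulou constructed naked singularities for a massless field \cite{chr94}, and traced their instability to an infinite blue-shift \cite{chr99}. Zhang and An extended the construction numerically to exponential potentials \cite{za}.

Banerjee and Chakrabarti \cite{bc} considered a scalar field with a power-law potential and an anisotropic fluid carrying heat. They assumed spherical symmetry, conformal flatness, a similarity ansatz and an integrability condition on the wave equation. From approximate and numerical solutions they reported both black holes and naked singularities, and suggested that the latter may come from a violation of energy conditions.

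There is independent evidence that visibility has to do with the Weyl tensor. Barve and Singh found that it diverges at the naked singularities of dust and null dust \cite{bs}, and Joshi, Dadhich and Maartens related visibility in dust to shear and tidal forces \cite{jdm}. The closest general results are those of Hamid, Goswami and Maharaj \cite{hgm}. They expressed the slope of the apparent horizon through the Weyl scalar, and concluded that a conformally flat perfect fluid obeying the strong energy condition forms a black hole. Chakraborty {\it et al.} recently carried this method over to viscous, dissipative matter \cite{cgma}. Both analyses work on an apparent horizon that leaves the singularity with a definite slope. They give no criterion when no such horizon exists.

The aim here is a quantitative theorem which needs no apparent horizon, equation of state, special potential, self-similarity or conformal flatness. Let $W$ be the Weyl scalar, with the sign that makes it positive in the Schwarzschild solution, and let $W_\pm=\max(\pm W,0)$. We prove that near any visible central singularity
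\begin{equation*}
\ln(\text{blue-shift})\le 12\iint W_+\,dS+O(1),
\end{equation*}
where $dS$ is the area element of the radial two-plane. The same integral bounds the total focusing of radial light. When it is finite the singularity is weak, and when the spacetime is also self-similar there is no singularity at all. This settles the question raised in \cite{bc}, for every potential and every fluid obeying the null energy condition.

Section II describes the model, and Section III contains a lemma on the Liouville equation. The main identity and its consequences are proved in Section IV. Section V treats self-similar collapse. In Section VI spherical symmetry is dropped for conformally flat metrics, and examples are given. Section VII is a discussion.

\section{Scalar field model with pressure anisotropy and heat flux}
We take $8\pi G=1$ and write a general spherically symmetric metric as
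\begin{equation}
ds^2=N\,du\,dv-R^2d\Omega^2 .
\end{equation}
The Misner--Sharp mass is given by $1-2m/R=-4R_uR_v/N$, and $dS=\frac12N\,du\,dv$.

Let the matter be a minimally coupled field $\phi$ with potential $V(\phi)$, and a fluid with density $\rho$, pressures $p_r,p_t$ and heat flux $q$. For the two radial null vectors $k$ of unit frequency in the fluid frame,
\begin{equation}\label{nec}
\Ric(k,k)=(k^a\partial_a\phi)^2+\rho+p_r\mp2q .
\end{equation}
The potential does not appear. The {\it radial null energy condition} is $\Ric(k,k)\ge0$ for these vectors, and it holds whenever $\rho+p_r\ge2|q|$. We use nothing else about the matter in Sections III--V.

\subsection{Regular centre and visibility}
Let $v$ be a regular coordinate on an initial outgoing cone $u=u_0<0$, and fix $u$ by putting the centre at $u=v$. We assume $R_u<0$ on the initial cone, so that it has no anti-trapped spheres. The centre is regular for $u<0$ and ends, after a finite proper time, at the point $O=(0,0)$. Its proper time $\tau$, set to zero at $O$, obeys
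\begin{equation}
d\tau=n(c)\,dc,\qquad n(c)=\sqrt{N(c,c)} .
\end{equation}

{\bf Definition.} $O$ is {\it visible} if, for some $v_0>0$, the spacetime contains
\begin{equation*}
D=\{u_0\le u<0,\ u\le v\le v_0\}
\end{equation*}
and
\begin{equation}\label{vis}
\int_{u_0}^0\frac{n(u)\,du}{R(u,v_0)}<\infty .
\end{equation}

This holds in particular if $R$ is bounded below on $v=v_0$. It therefore covers every locally naked singularity from which a light ray reaches a positive radius.

On $D$ we require $R\in C^2$ and $N\in C^1$, with $N_{uv}$ continuous. This admits the solutions of \cite{chr94}. Near the centre the metric is smooth. With $t=(u+v)/2$ and $r=(v-u)/2$, this means that $N$ and $R/r$ are smooth and even in $r$, with values $n(t)^2$ and $n(t)$ at $r=0$. As the central point $(c,c)$ is approached, it follows that
\begin{equation}\label{centre}
\begin{gathered}
2R_u=-n(c)+O(r^2)\quad\text{on }u=c,\\
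2R_v=n(c)+O(r^2)\quad\text{on }v=c,\\
\frac{N_u}{N},\ \frac{N_v}{N}\to\frac{n'}{n},\qquad
\frac N{R^2}=\frac4{(v-u)^2}+O(1).
\end{gathered}
\end{equation}

For $u_0<c<0$ we split $D_c=D\cap\{u\le c\}$ into
\begin{equation*}
T_c=\{u_0\le u\le v\le c\},\qquad Q_c=[u_0,c]\times[c,v_0].
\end{equation*}
The past of $O$ is $T=D\cap\{v<0\}$.

\subsection{Weyl curvature, focusing and blue-shift}
Put $\Lambda=N/R^2$. The metric is conformal to the product $\Lambda\,du\,dv-d\Omega^2$. Its Weyl tensor has one independent component $W=-\Psi_2$, given by
\begin{equation}\label{liou}
(\ln\Lambda)_{uv}=-\tfrac12\Lambda+\omega,\qquad \omega=3WN .
\end{equation}
One has $C_{abcd}C^{abcd}=48W^2$, and $W=m/R^3$ for the Schwarzschild metric. Note that $\omega\,du\,dv=6W\,dS$.

Define, on $D$ and on $T$ respectively,
\begin{equation}
\alpha=\frac{2n(u)R_v}{N},\qquad \beta=-\frac{2n(v)R_u}{N}.
\end{equation}
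These are $dR/d\lambda$ on outgoing rays and $-dR/d\lambda$ on ingoing rays, where the affine tangent $k=d/d\lambda$ has unit frequency at the centre. Both equal $1$ at the centre. By the Raychaudhuri equation, $1-\alpha$ and $1-\beta$ equal $\frac12\int R\,\Ric(k,k)\,d\lambda$, taken along the ray between the centre and the point. The radial null energy condition thus gives
\begin{equation}\label{mono}
\alpha\le1,\quad\alpha_v\le0,\qquad\beta\le1,\quad\beta_u\ge0 .
\end{equation}
The total focusing of outgoing and ingoing light is measured by the dimensionless quantities
\begin{equation}
\begin{gathered}
\Fo(c)=\iint_{D_c}\frac{1-\alpha}{R^2}\,dS,\\
\Fi(c)=\iint_{T_c}\frac{1-\beta}{R^2}\,dS .
\end{gathered}
\end{equation}

On the initial cone, the frequency of the ingoing ray $v=c$ is $n(c)$ times a positive function that is continuous at $c=0$. Up to a bounded term, the logarithm of the blue-shift is therefore
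\begin{equation}
b(c)=-\ln n(c).
\end{equation}

\section{A note on the Liouville equation}
For $W=0$, (\ref{liou}) is Liouville's equation, whose general solution is classical \cite{liouville}. We need to know how one of its first integrals changes when $W\ne0$. Let
\begin{equation*}
\Lambda_0(u)=\Lambda(u,v_0),\qquad s(u,v)=\int_v^{v_0}\Lambda(u,v')\,dv',
\end{equation*}
and $G=4\Lambda_0\Lambda/s^2$. Define a weight on $D_c$ by
\begin{equation}
\theta_c=1\ \text{ on }T_c,\qquad \theta_c=\frac{s(u,v)}{s(u,c)}\ \text{ on }Q_c .
\end{equation}
Clearly $0\le\theta_c\le1$.

{\bf Lemma.} {\it For $u_0\le u<c<0$,}
\begin{equation}\label{G}
\partial_u\ln G(u,c)=\int_c^{v_0}(1-2\theta_c)\,\omega\,dv ,
\end{equation}
{\it and $G(u,c)\to\Lambda_0(c)$ as $u\to c$. Hence}
\begin{equation}\label{L0}
\ln\Lambda_0(c)=\ln G(u_0,c)+\iint_{Q_c}(1-2\theta_c)\,\omega\,du\,dv .
\end{equation}

{\it Proof.} Write $a=\Lambda_0'/\Lambda_0$ and $P=\int_v^{v_0}\omega\,dv'$. Integrating (\ref{liou}) from $v$ to $v_0$ gives
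\begin{equation}\label{first}
(\ln\Lambda)_u=a+\tfrac12s-P .
\end{equation}
Multiply by $\Lambda=-s_v$ and integrate from $c$ to $v_0$. Exchanging the order of integration in the last term, we get at $(u,c)$
\begin{equation*}
s_u=as+\tfrac14s^2-s\int_c^{v_0}(1-\theta_c)\,\omega\,dv .
\end{equation*}
Substituting both relations into $(\ln G)_u=a+(\ln\Lambda)_u-2s_u/s$ gives (\ref{G}). By (\ref{centre}), $\Lambda\sim4/(c-u)^2$ and $s\sim4/(c-u)$ as $u\to c$, which gives the limit. \hfill$\square$

\section{Focusing and Weyl curvature}
\subsection{The balance law}
{\bf Theorem 1.} {\it If $O$ is visible, then as $c\to0$}
\begin{align}
\Fo+b&=6\iint_{T_c}\!W dS+12\iint_{Q_c}\!\theta_cW dS+O(1),\label{out}\\
\Fi-b&=6\iint_{T_c}\!W dS+O(1),\label{in}
\end{align}
{\it and both remainders have finite limits. In particular}
\begin{equation}\label{sum}
\Fo+\Fi=12\iint_{D_c}\theta_cW\,dS+O(1).
\end{equation}
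{\it If the radial null energy condition holds, then $\Fo,\Fi\ge0$ and}
\begin{equation}\label{bound}
\max\{\Fo+\Fi,\ b\}\le12\iint_{D_c}W_+\,dS+O(1).
\end{equation}

{\it Proof.} On the outgoing ray $u=c$ we have $\alpha\Lambda=-2n(c)\,\partial_v(1/R)$. Using (\ref{first}) for $s$,
\begin{multline*}
\int_v^{v_0}(1-\alpha)\Lambda\,dv'=\frac{2N_u}{N}-\frac2R\big(2R_u+n(c)\big)\\
-2a+2P+\frac{2n(c)}{R(c,v_0)} .
\end{multline*}
Let $v\to c$. The left side tends to $2\Fo'(c)$, and (\ref{centre}) gives
\begin{equation}\label{dout}
\Fo'+b'=-\frac{\Lambda_0'}{\Lambda_0}+\int_c^{v_0}\omega\,dv+\frac{n(c)}{R(c,v_0)} .
\end{equation}
Integrate in $c$ from a fixed $c_1\in(u_0,0)$. The last term has a convergent integral by (\ref{vis}). Eliminate $\ln\Lambda_0(c)$ by (\ref{L0}). The term $\ln G(u_0,c)$ depends only on the initial cone and is continuous at $c=0$. What remains is the integral of $\omega$ over $T_c$ and of $2\theta_c\omega$ over $Q_c$. This is (\ref{out}).

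On the ingoing ray $v=c$ we have $\beta\Lambda=2n(c)\,\partial_u(1/R)$. Integrating (\ref{liou}) in $u$,
\begin{multline*}
\int_{u_0}^u(1-\beta)\Lambda\,du'=-\frac{2N_v}{N}+\frac2R\big(2R_v-n(c)\big)\\
+2(\ln\Lambda)_v(u_0,c)+2\int_{u_0}^u\omega\,du'+\frac{2n(c)}{R(u_0,c)} .
\end{multline*}
Letting $u\to c$,
\begin{equation}
\Fi'-b'=(\ln\Lambda)_v(u_0,c)+\int_{u_0}^c\omega\,du+\frac{n(c)}{R(u_0,c)} .
\end{equation}
The first and last terms on the right are integrable up to $c=0$, because the initial cone is regular and the proper time is finite. This proves (\ref{in}). Adding the two identities gives (\ref{sum}). Finally, (\ref{bound}) follows from (\ref{out}), (\ref{sum}), (\ref{mono}) and $0\le\theta_c\le1$. \hfill$\square$

\subsection{Nature of the singularity}
A null geodesic ends in a strong singularity, in the sense of Tipler \cite{tipler}, if the area spanned by two transverse Jacobi fields vanishing at an earlier point is crushed to zero.

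{\bf Theorem 2.} {\it Let the radial null energy condition hold, let $O$ be visible, and suppose that}
\begin{equation}\label{fin}
\iint_DW_+\,dS<\infty .
\end{equation}
{\it Then the following hold.}
\begin{enumerate}
\item {\it $\Fo$ and $\Fi$ are bounded, $W$ is integrable over $T$, and $n(c)\to n_0\in(0,\infty)$. The blue-shift is finite, and the ingoing radial ray ending at $O$ is not Tipler strong.}
\item {\it The metric extends continuously to $O$ from its past. Uniformly in $T$ as $u\to0$,}
\begin{equation}\label{cont}
N\to n_0^2,\qquad \frac{2R}{v-u}\to n_0 .
\end{equation}
\item {\it $2m/R\to0$ at $O$ in every cone $v\le-\delta|u|$, $\delta>0$.}
\item {\it If $R_v$ has a positive lower bound on $v=v_0$, then $\alpha$ has a positive lower bound on $D$. The outgoing rays then suffer only bounded focusing.}
\end{enumerate}
{\it Condition (\ref{fin}) holds whenever $W\le CR^{-p}$ with $p<1$, and in particular whenever $W$ is bounded above.}

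{\it Proof.} 1. By (\ref{sum}) and (\ref{fin}),
\begin{equation}\label{all}
\Fo+\Fi+12\iint_{D_c}\theta_cW_-\,dS\le C .
\end{equation}
Each term is nonnegative. Hence $W$ is integrable over $T$, and the increasing function $\Fi$ converges. By (\ref{in}), $b$ converges.

Since $-R_u/N=\beta/2n(v)\le1/2n(v)$ in $T$, continuity gives $0<-dR/d\lambda\le C$ on the ray $v=0$. A transverse Jacobi field vanishing at $\lambda_1$ has length proportional to
\begin{equation*}
R\int_{\lambda_1}^\lambda\frac{d\lambda'}{R^2}\ge\frac1C\Big(1-\frac{R(\lambda)}{R(\lambda_1)}\Big),
\end{equation*}
which stays away from zero as $O$ is approached.

2. Write $\ell=v-u$. All limits in parts 2 and 3 are uniform as $u\to0$. Let
\begin{equation*}
\Lambda_1(v)=\Lambda(u_0,v),\quad \tilde s=\int_{u_0}^u\Lambda\,du',\quad \tilde G=\frac{4\Lambda_1\Lambda}{\tilde s^2}.
\end{equation*}
Equation (\ref{liou}) is invariant under $(u,v)\mapsto(-v,-u)$. The calculation in the Lemma therefore shows that $|\partial_v\ln\tilde G|\le\int_{u_0}^u|\omega|\,du'$, and that $\tilde G\to\Lambda_1(u)$ as $v\to u$. Thus in $T$
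\begin{equation*}
\Big|\ln\frac{\tilde G(u,v)}{\Lambda_1(u)}\Big|\le\int_u^0\!dv'\int_{u_0}^u|\omega|\,du'\to0 ,
\end{equation*}
since $\omega$ is integrable over $T$. So $\tilde G\to\Lambda_1(0)$. The function $4\Lambda_1/\tilde s$ vanishes at the centre and has $u$-derivative $-\tilde G$. It therefore equals $\Lambda_1(0)\,\ell\,(1+o(1))$, and
\begin{equation}\label{asym}
\tilde s=\frac{4+o(1)}{\ell},\qquad\Lambda=\frac{4+o(1)}{\ell^2}.
\end{equation}

Let $Y=2\Fi'\ge0$, which is integrable up to $0$. Integrating $\beta\Lambda$ along an ingoing ray gives
\begin{equation}\label{two}
\tilde s(u,v)-Y(v)\le\frac{2n(v)}{R(u,v)}-\frac{2n(v)}{R(u_0,v)}\le\tilde s(u,v).
\end{equation}
The right inequality yields $2n_0/R\le(4+o(1))/\ell$. For the opposite bound, choose $c\in[v-\ell/2,v]$ with
\begin{equation*}
Y(c)\le\frac2\ell\int_u^0Y=o(1/\ell).
\end{equation*}
The left inequality at $(u,c)$ gives
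\begin{equation*}
\frac{2n_0}{R(u,c)}\ge\frac4{c-u}-o(1/\ell).
\end{equation*}
Since $\alpha\le1$,
\begin{equation*}
\frac{2n(u)}{R(u,c)}-\frac{2n(u)}{R(u,v)}\le\int_c^v\!\Lambda\,dv'=\frac4{c-u}-\frac4\ell+o(1/\ell).
\end{equation*}
Subtracting, $2n_0/R(u,v)\ge(4-o(1))/\ell$. Together with $N=\Lambda R^2$ this proves (\ref{cont}).

3. Because $\beta$ is nondecreasing in $u$,
\begin{equation*}
\frac{2n(v)}{R(u,v)}-\frac{2n(v)}{R(u-\ell,v)}\le\beta(u,v)\int_{u-\ell}^u\Lambda\,du' .
\end{equation*}
By (\ref{cont}) and (\ref{asym}), the left side and the integral both equal $(2+o(1))/\ell$. As $\beta\le1$, we get $\beta\to1$. In the same way,
\begin{equation*}
\frac{2n(u)}{R(u,v)}-\frac{2n(u)}{R(u,v/2)}\le\alpha(u,v)\int_v^{v/2}\Lambda\,dv' .
\end{equation*}
In the cone this interval has length at least $\delta\ell/2$, so $\alpha\to1$ there. Now use
\begin{equation*}
1-\frac{2m}R=\frac{\alpha\beta N}{n(u)n(v)} .
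\end{equation*}

4. We have $(1-2\theta_c)\omega\le\omega_++2\theta_c\omega_-$. So (\ref{L0}), (\ref{fin}) and (\ref{all}) bound $\Lambda_0$ above. Also $R(u,v_0)\le R(u_0,v_0)$. Hence $\alpha(u,v_0)=2nR_v/(\Lambda_0R^2)$ has a positive lower bound, and $\alpha_v\le0$ extends it to $D$.

For the last claim, $-R_u/N$ is nondecreasing in $u$ and has a positive lower bound on the initial cone. Thus $N\le-CR_u$ on $D$, and for $p<1$
\begin{equation}\label{area}
\iint_DR^{-p}dS\le C'\int_{u_0}^{v_0}R(u_0,v)^{1-p}\,dv<\infty .
\end{equation}
This completes the proof. \hfill$\square$

Read in reverse, Theorem 2 is a censorship criterion. Suppose that a singularity has infinite blue-shift, or is Tipler strong along the ingoing ray, or that $2m/R$ fails to tend to zero in some interior cone. Then it can be visible only if it carries an infinite amount of Weyl curvature of the Schwarzschild sign.

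\section{Self-similar collapse}
We call the collapse self-similar if there is a homothety $\Phi$, with $\Phi^*g=e^{-2\Delta}g$ and $\Delta>0$, which preserves the spherical symmetry and the time orientation and fixes $O$. Both continuous and discrete self-similarity are included. Such a map has the form $\Phi(u,v)=(f(u),f(v))$ with $f(0)=0$, and it multiplies $\tau$ and $R$ by $e^{-\Delta}$.

From $n(f(c))f'(c)=e^{-\Delta}n(c)$ we get $b(f(c))-b(c)=\Delta+\ln f'(c)$. Hence
\begin{equation}\label{kappa}
b=(\kappa+o(1))\ln\frac1{|\tau|},\qquad\kappa=1+\frac{\ln f'(0)}\Delta .
\end{equation}
For Christodoulou's family \cite{chr94} the blue-shift exponent is $\kappa=k^2$, where $k$ is his parameter.

{\bf Theorem 3.} {\it Let the collapse be self-similar, let the radial null energy condition hold, and let $O$ be visible. Then either $D$ is flat, or}
\begin{equation}\label{rate}
L:=\liminf_{c\to0}\frac{\iint_{D_c}W_+\,dS}{\ln(1/|\tau(c)|)}>0 .
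\end{equation}
{\it In either case $L\ge\kappa/12$. In particular, if $W\le0$, and so if the metric is conformally flat, a self-similar singularity is never visible.}

{\it Proof.} If $f(v_0)\ge v_0$, then $f^{-1}$ maps $[0,v_0]$ into itself. For $u\in[u_0,f(u_0)]$ this gives
\begin{equation*}
R(f^j(u),v_0)=e^{-j\Delta}R(u,f^{-j}(v_0))\le Ce^{-j\Delta}.
\end{equation*}
So $R(\cdot,v_0)=O(|\tau|)$, contrary to (\ref{vis}). Hence $\Phi(D)\subset D$.

The bound $L\ge\kappa/12$ follows from (\ref{bound}) and (\ref{kappa}). The functions $\alpha,\beta$ and the measures $R^{-2}dS$ and $W dS$ are invariant under $\Phi$. If $W>0$ somewhere, a small neighbourhood of that point has disjoint images under the powers of $\Phi$, and each contributes equally to the integral. The number of them in $D_c$ is $\Delta^{-1}\ln(1/|\tau|)+O(1)$, so $L>0$.

It remains to show that $W\le0$ implies flatness. In this case (\ref{all}) holds. By the argument just given, a nonnegative, continuous, invariant density with a finite integral vanishes. Therefore $\alpha=1$ on $D$, while $\beta=1$ and $W=0$ on $T$.

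For $v>0$, Fatou's lemma and (\ref{all}) give
\begin{equation*}
\iint_{v>0}\theta_0|W|\,dS<\infty,\qquad\theta_0=\frac{s(u,v)}{s(u,0)} .
\end{equation*}
Now $s(f(u),f(v))=s(u,v)/f'(u)+s(f(u),f(v_0))$, and the last term is nonnegative and independent of $v$. So $\theta_0\circ\Phi\ge\theta_0$. Since $\theta_0>0$ for $v<v_0$, the same argument gives $W=0$ on all of $D$.

Put $w=1/R$. Since $\alpha=1$, we have $\Lambda=-2n(u)w_v$, and (\ref{liou}) becomes $\partial_v(w_{uv}/w_v)=nw_v$. Two integrations give
\begin{equation}\label{ric}
-R_u=\tfrac12n(u)+h_1(u)R+h_2(u)R^2 .
\end{equation}
On $T$, the equalities $\alpha=\beta=1$ give $R_u/n(u)+R_v/n(v)=0$. Thus $R=H(\tau(v)-\tau(u))$, with $H'(0)=\frac12$. Self-similarity requires $H(e^{-\Delta}x)=e^{-\Delta}H(x)$, so $H(x)=x/2$. Every outgoing ray starts in $T$, so $h_1=h_2=0$ in (\ref{ric}). We now have $R_u=-n/2$ and $R_v=N/2n$ on $D$, that is,
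\begin{equation*}
ds^2=d\tau^2+2\,d\tau\,dR-R^2d\Omega^2 ,
\end{equation*}
with $\tau=\tau(u)$. This is Minkowski space. \hfill$\square$

The logarithmic rate in (\ref{rate}) is the true one whenever $W$ is bounded on $D\setminus\Phi(D)$. Indeed, that set has finite area by (\ref{area}), and $O(\ln(1/|\tau|))$ of its images cover $D_c$.

\section{Conformally flat collapse without symmetry}
Consider now
\begin{equation}\label{cf}
ds^2=A^{-2}(dt^2-d{\bf x}^2),
\end{equation}
where $A>0$ may depend on all four coordinates. For every null vector $k$,
\begin{equation}\label{convex}
\Ric(k,k)=2A^{-1}k^ak^b\partial_a\partial_bA .
\end{equation}
The null energy condition thus says that $A$ is convex along every null line. This standard focusing property also underlies the rigidity results of \cite{fh}.

Let the point $O$ be the origin, and let $p\ne O$ lie on its future light cone. Causal relations refer to the flat metric. Fix $t_0<0$, and let $K=I^-(p)\cap\{t\ge t_0\}$ be the past of an observer at $p$. We assume that $A$ is positive and $C^2$ on $K$, and that $A$ and $\partial A$ are bounded on the base $t=t_0$. We say that $O$ is {\it visible from $p$} if $A$ stays bounded along some sequence in $K$ tending to $p$. This asks only that the metric not shrink to zero at the observer.

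\subsection{A maximum principle}
{\bf Theorem 4.} {\it Let (\ref{cf}) obey the null energy condition, and let $O$ be visible from $p$.}
\begin{enumerate}
\item {\it $A$ is bounded on $K$, and has a finite limit $A_0$ at $O$ within $I^-(O)$. If $A_0=0$, the line ${\bf x}=0$ has infinite proper length, so $O$ is at infinity. Otherwise the metric extends continuously to $O$ from its past.}
\item {\it Suppose that the assumptions hold with uniform bounds for all $p$ on a sphere $t=|{\bf x}|=t_1$, as is automatic in spherical symmetry. Then $A$ is Lipschitz on $I^-(O)$ near $O$, and $\int\Ric(k,k)\,d\lambda$ converges along every null geodesic ending at $O$.}
\item {\it If $A$ is homogeneous of degree less than $1$, so that dilations are proper homotheties, then $A$ is constant on $K$.}
\end{enumerate}

{\it Proof.} 1. Let $M$ bound $A$ on the base. For $p'\in K$, the solid cone $J^-(p')\cap\{t\ge t_0\}$ lies in $K$. Each point of its lateral boundary lies on a null segment from the base to $p'$. Each of its other points lies on a null segment from the base to the lateral boundary. Applying convexity twice gives
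\begin{equation}
A\le\max\{M,A(p')\}
\end{equation}
on the whole cone. Every point of $K$ lies in this cone when $p'$ is close enough to $p$. Taking $p'$ along the given sequence, we see that $A$ is bounded on $K$.

A null line followed to the past from a point of $K$ stays in $K$ until it meets the base. Convexity then gives $k^a\partial_aA\ge-C$ on $K$, for all null $k$ with $k^0=1$. Every future causal vector is a nonnegative combination of such vectors. So $A+Ct$ is nondecreasing along future causal curves.

Let $A_0\ge0$ be the supremum of $A+Ct$ on $K\cap I^-(O)$. The future of any point of this set is a neighbourhood of $O$, so $A+Ct\to A_0$ at $O$. If $A_0=0$, then $A\le C|t|$ on $I^-(O)$, and $\int dt/A$ diverges.

2. A point near $O$ with $t<|{\bf x}|$ lies in the past of $p=(t_1,t_1{\bf x}/|{\bf x}|)$, with any direction allowed if ${\bf x}=0$. By part 1, $A$ is bounded near $O$ outside $J^+(O)$. A null line through a point of $I^-(O)$ never meets $J^+(O)$. So, through each point of $I^-(O)$ near $O$, and in each null direction, $A$ is convex and bounded on a centred segment of fixed length. This bounds its derivatives in all null directions, and hence $\partial A$. By continuity the bound holds on the past light cone too. If $\sigma$ is a flat affine parameter, then $d\lambda=A^{-2}d\sigma$ and
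\begin{equation*}
\Ric(k,k)\,d\lambda=2A\,\frac{d^2A}{d\sigma^2}\,d\sigma .
\end{equation*}
This is nonnegative and has a finite integral.

3. The line ${\bf x}=0$ has finite length near $O$, so $0<A_0<\infty$. The degree must then be zero, and $A=A_0$ on $I^-(O)$. The dilates of $K$ fill the open half-space below the null plane through $O$ and $p$, and $A$ is bounded there. This half-space is ruled by complete null lines parallel to $Op$. On each of them $A$ is bounded and convex, hence constant. Each of them enters $I^-(O)$, so $A=A_0$ throughout. \hfill$\square$

Since the Weyl tensor vanishes, part 2 shows that along null geodesics $O$ is not strong even in the less demanding sense of Kr\'olak \cite{ck}.

\subsection{Examples and earlier models}
Write $r=|{\bf x}|$.
\begin{enumerate}
\item {\bf The energy condition is needed.} Take $A=(t^2+r^2)^{-j/2}$ with $j>0$. This metric is self-similar and conformally flat, has a regular centre for $t<0$, and has a visible singularity with $\kappa=j/(j+1)$. It violates (\ref{bound}). Accordingly $A$ is not convex, since it has a maximum on each null line through the centre at $t<0$.

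\item {\bf Weak singularities do occur.} Take $A=1+\xi^{\gamma/2}$, where $\xi=3t^2+r^2$ and $1<\gamma<2$. With $\eta$ the flat metric, the Einstein tensor of (\ref{cf}) is
\begin{equation*}
G_{ab}=\frac2A(\partial_a\partial_bA-\eta_{ab}\Box A)+\frac3{A^2}(\partial A)^2\eta_{ab}.
\end{equation*}
The Hessian of $A$ is
\begin{equation*}
\tfrac\gamma2\,\xi^{\gamma/2-1}\big[\partial\partial\xi-(1-\tfrac\gamma2)\,\xi^{-1}\partial\xi\otimes\partial\xi\big],
\end{equation*}
and $\xi^{-1}\partial\xi\otimes\partial\xi$ is bounded. Near $O$ the Einstein tensor is therefore $\frac\gamma2\xi^{\gamma/2-1}$ times
\begin{equation*}
{\rm diag}(12,4,4,4)+O(2-\gamma)+o(1).
\end{equation*}
For $\gamma$ close to $2$, this is an anisotropic fluid with heat flux that is close to pure radiation. It satisfies the dominant and strong energy conditions strictly near $O$. The metric is smooth away from $O$, the density diverges at $O$, and $O$ is visible in every direction. The metric is prescribed here, and no equation of state is imposed.

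\item {\bf Lipschitz regularity is optimal.} The function $A=1+(t^2+r^2)^{1/2}$ is convex, so the null energy condition holds, but $\partial A$ has no limit at $O$.
\end{enumerate}

The ansatz of \cite{bc} is $A=rB(z)$ with $z=t/r$, which has degree $1$. Dilations are then isometries rather than proper homotheties, and curvature invariants are constant on the curves of fixed $z$. For $|z|>1$ these curves are timelike. A divergence on one of them is a static singularity, present at all times, and does not form from a regular state. Theorem 4 applies to this ansatz as well as to the homothetic one.

The horizon-free radiating models of \cite{bcd,chan} are also consistent with our results. In them the fluid boundary shrinks to zero radius, and the Vaidya exterior has $W=m/R^3>0$. They are thus not conformally flat in a neighbourhood of the singular point.

\section{Discussion}
Near a visible central singularity, the Ricci focusing of radial light is balanced by Weyl curvature, as expressed by (\ref{sum}). With the null energy condition, this forces every visible singularity that is strong, in any of the senses listed after Theorem 2, to carry an infinite positive Weyl integral. The argument makes no use of an apparent horizon. It therefore applies to the solutions of \cite{chr94}, for which it gives the rate $L\ge k^2/12$.

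For the model of \cite{bc} the outcome is now definite. If the collapse is conformally flat and self-similar, has a regular centre, and the fluid obeys $\rho+p_r\ge2|q|$, no naked singularity forms. By (\ref{nec}), no choice of potential can change this. A naked singularity in this class requires the fluid itself to violate the null energy condition.

Without self-similarity, weak visible singularities survive, even under the dominant and strong energy conditions. So the conclusion of \cite{hgm} for perfect fluids does not extend unchanged to dissipative ones, and weakness cannot be replaced by absence in Theorems 2 and 4.

Two limits of these results should be noted. They exclude visibility but do not prove that trapped surfaces form, since a null singularity of zero radius is also invisible in our sense. Also, outside spherical symmetry we have treated only $C_{abcd}=0$, and a non-spherical version of (\ref{sum}) remains to be found.

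\end{document}
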